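# Phase separation for stochastic moving boundary problems via the one-dimensional Itô formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller-Ressel and Müller proved that solutions of stochastic Stefan-type problems stay nonnegative on one side of the moving interface and nonpositive on the other. Their proof combines an infinite-dimensional Wong–Zakai theorem with deterministic viability theory. We give a short direct proof of the full theorem, for Dirichlet, Neumann and Robin conditions at once. It applies the real-valued Itô formula at a fixed point in space, integrates by parts once, and ends with Gronwall's lemma. Nothing is regularised. The proof needs weaker hypotheses and also covers an interface driven by Brownian motion.

## 1. The theorem

Let $W$ be a cylindrical Wiener process on $U=L^2(\mathbb R)$, on a filtered probability space satisfying the usual conditions. We write $|\cdot|$ for the norm of $U$. For a predictable, square-integrable, $U$-valued process $\gamma$, the integral $\int\gamma\cdot dW$ is a real martingale with quadratic variation $\int|\gamma|^2ds$. Given a kernel $\zeta$, the coloured noise is $d\xi_t(x)=\zeta(x,\cdot)\cdot dW_t$.

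Unless stated otherwise, function spaces are over $\mathbb R_+=(0,\infty)$. A prime denotes $\partial_x$, and $\|\cdot\|$ is the $L^2$ norm. Functions $w\in H^1$ are taken continuous on $[0,\infty)$. Since $w(x)^2=-2\int_x^\infty ww'$,

$$\|w\|_\infty^2\le 2\|w\|\,\|w'\|\le\|w\|_{H^1}^2. \tag{1}$$

Let $v(t,x)$ be the state of the two-phase system and $x_*(t)$ the interface. Seen from the interface, the two phases are $u_1(t,x)=v(t,x_*(t)+x)$ and $u_2(t,x)=v(t,x_*(t)-x)$ for $x>0$. The system studied in [KM, (1.9)] is

$$
\begin{aligned}
du_1&=\big[\eta_+u_1''+\mu_+(x,u_1,u_1')+r\,u_1'\big]dt+\sigma_+(x,u_1)\,d\xi_t(x_*+x),\\
du_2&=\big[\eta_-u_2''+\mu_-(-x,u_2,-u_2')-r\,u_2'\big]dt+\sigma_-(-x,u_2)\,d\xi_t(x_*-x),\\
dx_*&=r\,dt.
\end{aligned}\tag{2}
$$

Here $\eta_\pm>0$, the coefficients are measurable, and the initial data are deterministic. There are two cases.

* **Robin or Neumann** (put $m=1$). At $x=0$ we have $u_1'=\kappa_+u_1$ and $u_2'=\kappa_-u_2$, with $\kappa_\pm\in[0,\infty)$. The velocity is $r(t)=\varrho(u_1(t,0),u_2(t,0))$.
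* **Dirichlet** (put $m=2$). At $x=0$ we have $u_1=u_2=0$. The velocity is $r(t)=\varrho(u_1'(t,0),u_2'(t,0))$.

As in [KM, §1], a *solution* is an adapted process $(u_1,u_2,x_*)$, defined before a predictable stopping time $0<\tau\le T$, such that:

* the paths of $u_i$ lie in $C([0,\tau);H^m)\cap L^2_{\rm loc}([0,\tau);H^2)$;
* the equations for $u_i$ hold as integral equations in $L^2$;
* the boundary and interface conditions hold for almost every $(\omega,t)$.

Maximal solutions are constructed in [KM16] and [M]. The theorem below applies to every solution, and its proof uses neither that construction nor uniqueness.

**Hypotheses.**

**(A1)** The function $\varrho$ is locally bounded, and $Z:=\sup_x|\zeta(x,\cdot)|<\infty$.

**(A2)** For each $R\ge1$ there are $L<\infty$ and $0\le a\in L^2$ such that, for $x>0$ and $|y|,|z|\le R$,

$$|\sigma_\pm(\pm x,y)-\sigma_\pm(\pm x,0)|\le L|y|, \tag{3}$$

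$$|\mu_\pm(\pm x,y,z)-\mu_\pm(\pm x,0,0)|\le L(1+a(x))(|y|+|z|), \tag{4}$$

$$|\mu_\pm(\pm x,y,z)|\le L(a(x)+|y|+|z|). \tag{5}$$

If $m=1$, then (5) holds for all $z\in\mathbb R$.

**(A3)** For $x>0$ we have $\mu_+(x,0,0)\ge0$, $\ \mu_-(-x,0,0)\le0$ and $\sigma_\pm(\pm x,0)=0$.

> **Theorem 1.** Assume (A1)–(A3), and consider a solution of (2) with $u_1(0,\cdot)\ge0\ge u_2(0,\cdot)$. Then, almost surely,
> $$u_1(t,x)\ge0\ge u_2(t,x)\qquad\text{for all }t<\tau\text{ and }x\ge0.$$
> Equivalently, $v(t,\cdot)\ge0$ to the right of $x_*(t)$ and $v(t,\cdot)\le0$ to its left.

This contains both cases of the main theorem of [KM] (Theorem 1.2, forward invariance) and its Corollary 1.3 (phase separation). The hypotheses made there imply ours as follows. Numbers refer to the arXiv version.

| Here | Follows from, in [KM] |
|---|---|
| (A1) | Assumption 1.4, and Assumption 1.5 with $i=0$ |
| (3) | the bound on $\partial_y\sigma$ in Assumption 1.9(i) or 1.12(i) |
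| (4) | Assumption 1.8(ii) or 1.11(ii) |
| (5) | Assumption 1.8(i) or 1.11(i) |
| (A3) | Assumption 1.1 |

There are two misprints in [KM] to note. Assumption 1.1 is printed with $x$ in place of $-x$ in $\mu_-$ and $\sigma_-$. The system evaluates these functions only at negative positions, so the assumption has to be read as (A3). Also, $\kappa_\pm$ appears on opposite sides of the boundary condition in [KM, (1.3)] and [KM, (1.10)]. Our proof covers both versions, because it uses only $u_i(t,0)\,u_i'(t,0)\ge0$.

## 2. Previous work and what is new

**The proof in [KM].** This is the only proof of the theorem that I know of. It has four parts:

1. an extension of Nakayama's Wong–Zakai theorem to domains of fractional powers of the generator;
2. a localisation of that result to solutions that may explode;
3. a Nagumo-type invariance theorem for the approximating equations, based on work of Prüss;
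4. a proof that the noise coefficient is twice Fréchet differentiable on Sobolev spaces.

These occupy Sections 2–5 and two appendices.

**The energy method.** For SPDEs on fixed domains, the standard short route to positivity is Stampacchia's: estimate the negative part $u^-=\max(-u,0)$. See Pardoux [P], Krylov [K07, K13], Denis, Matoussi and Stoica [DMS], Chekroun, Park and Temam [CPT], and Marinelli and Scarpa [MS]. The main work on this route is to establish an Itô formula for $\|u^-\|^2$, which is not a $C^2$ functional.

* In [K07, Lemma 2.2], Krylov smooths the function $y\mapsto (y^+)^2$, mollifies the solution in space, applies the scalar Itô formula, and passes to two limits.
* The papers [K13] and [MS] use a Hilbert-space Itô formula for functionals with only directional second derivatives, together with resolvent regularisation.
* Barbu and Röckner [BR, Theorem 6.1] use $\|u^-\|_{L^4}^4$ in a formal computation, and refer to a regularisation argument for its justification.

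After stopping and linearising, one could deduce the Dirichlet case of [KM] from [K07, Theorem 1.1], which moves the work into that theorem. It does not cover the Robin case, since it assumes bounded coefficients and a known sign on the boundary. The theorem of [MS] requires the drift's contribution to be bounded by $C\|u^-\|^2$ without help from the diffusion, and this fails for general gradient-dependent drifts.

The energy method is considered and rejected in [KM, Example 5.3], because it appears to exclude even $\sigma(x,y)=y$. The condition derived there makes the martingale term vanish identically. It is enough that this term has mean zero.

**What is new.** The energy method, the fourth power and the use of Itô's formula at a point come from the works above. The contribution here is a complete proof of Theorem 1 that needs none of the four parts of [KM] and none of the approximations just described. Three observations make this possible.

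* The solution is analytically strong, so $u(\cdot,x)$ is already a real Itô process for almost every $x$. No mollifier or infinite-dimensional Itô formula is needed.
* After stopping, $u$ is bounded. So the $C^2$ function $(y^-)^4$ can be used as it stands, without smoothing or truncation.
* Inequality (1) controls the possibly unbounded coefficient $a(x)$.

The proof also removes the $C^3$ or $C^4$ assumptions on $\sigma_\pm$ and $\zeta$, and it gives phase separation for a Brownian interface (Theorem 2). The Wong–Zakai theorems of [KM] are of independent interest. They are neither used nor reproved here.

## 3. Proof of Theorem 1

Throughout, let

$$\varphi(y)=(y^-)^4,\qquad\text{so that}\qquad \varphi'(y)=-4(y^-)^3,\qquad\varphi''(y)=12(y^-)^2 .$$

This function is $C^2$ on $\mathbb R$.

**Lemma 1.** Let $u$ be a continuous adapted $H^1$-valued process on $[0,T]$, with $\|u(t,\cdot)\|_{H^1}\le R$ and $u(0,\cdot)\ge0$. Suppose that $du=b\,dt+g\cdot dW$ in $L^2$. Here $b$ and $g$ are predictable, with values in $L^2$ and $L^2(\mathbb R_+;U)$ respectively, and $\mathbb E\int_0^T(\|b\|^2+\|g\|^2)\,ds<\infty$. Then

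$$\mathbb E\int_0^\infty\varphi(u(t,x))\,dx=\mathbb E\int_0^t\!\!\int_0^\infty\Big[\varphi'(u)\,b+\tfrac12\varphi''(u)\,|g|^2\Big]dx\,ds .$$

*Proof.* We first check that the equation can be read at a fixed $x$. Let $\mathcal H$ be the Hilbert space of predictable, square-integrable processes with values in $\mathbb R\oplus U$. By the Itô isometry,

$$I_t(\beta,\gamma)=\int_0^t\beta\,ds+\int_0^t\gamma\cdot dW$$

is a bounded linear map from $\mathcal H$ to $L^2(\Omega)$. By Fubini's theorem, $h(x)=(b(\cdot,x),g(\cdot,x))$ defines an element of $L^2(\mathbb R_+;\mathcal H)$. Test the equation against $\psi\in L^2$. Since bounded linear maps commute with integrals,

$$\int\psi(x)\big(u(t,x)-u(0,x)\big)dx=I_t\Big(\int\psi(x)h(x)\,dx\Big)=\int\psi(x)\,I_th(x)\,dx\quad\text{in }L^2(\Omega).$$

As $\psi$ is arbitrary, for almost every $x$ we have $u(t,x)=u(0,x)+I_th(x)$ almost surely. One null set of $x$ serves for all rational $t$, and both sides are continuous in $t$. Thus, for almost every $x$, the real process $u(\cdot,x)$ is an Itô process with coefficients $h(x)$.

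Apply the one-dimensional Itô formula to $\varphi(u(\cdot,x))$. By (1), $|u|\le R$, so the stochastic integral has mean zero. Since $\varphi(u(0,x))=0$,

$$\mathbb E\,\varphi(u(t,x))=\mathbb E\int_0^t\Big[\varphi'(u)\,b+\tfrac12\varphi''(u)\,|g|^2\Big](s,x)\,ds .$$

Now integrate in $x$. Fubini's theorem applies because the bracket is bounded in absolute value by the integrable function $4R^2|u||b|+6R^2|g|^2$. ∎

The second lemma is deterministic and concerns a fixed time.

**Lemma 2.** Let $\eta>0$, $K\ge1$ and $0\le a\in L^2$, and put $q=K(1+a)$. Let $u\in H^2$ satisfy $u(0)u'(0)\ge0$. Let $f\in L^2$ and $g\in L^2(\mathbb R_+;U)$ satisfy, almost everywhere,

$$f\ge-q\,(|u|+|u'|),\qquad |g|\le q\,|u|. \tag{6}$$

Then, with $C$ depending only on $\eta$, $K$ and $\|a\|$,

$$\int_0^\infty\Big[\varphi'(u)(\eta u''+f)+\tfrac12\varphi''(u)|g|^2\Big]dx\le C\int_0^\infty\varphi(u)\,dx. \tag{7}$$

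*Proof.* Put $w=(u^-)^2$. The map $y\mapsto(y^-)^2$ is $C^1$ and $u$ is bounded, so $w\in H^1$ and $w'=-2u^-u'$. Hence $\varphi(u)=w^2$ and $\varphi''(u)(u')^2=3(w')^2$.

Both $\varphi'(u)$ and $u'$ lie in $H^1$. Integration by parts gives

$$\int_0^\infty\big[\varphi'(u)u''+\varphi''(u)(u')^2\big]dx=-\varphi'(u(0))\,u'(0)=-4w(0)\,u(0)u'(0)\le0. \tag{8}$$

Therefore $\eta\int\varphi'(u)u''\,dx\le-3\eta\|w'\|^2$.

For the other terms, (6) and $q\ge1$ give the pointwise bound

$$\varphi'(u)f+\tfrac12\varphi''(u)|g|^2\le4qw^2+2qw|w'|+6q^2w^2\le\eta\,(w')^2+(10+\eta^{-1})\,q^2w^2 .$$

By $q^2\le2K^2(1+a^2)$ and (1),

$$\int_0^\infty q^2w^2\,dx\le2K^2\big(\|w\|^2+2\|a\|^2\|w\|\,\|w'\|\big).$$

With $A=2K^2(10+\eta^{-1})$, the left side of (7) is thus at most

$$-2\eta\|w'\|^2+2A\|a\|^2\|w\|\,\|w'\|+A\|w\|^2\le\Big(A+\frac{A^2\|a\|^4}{2\eta}\Big)\|w\|^2 .\qquad∎$$

**Proof of Theorem 1.**

*Stopping.* Since $\tau$ is predictable and positive, there are stopping times $\tau_R<\tau$, $R\in\mathbb N$, increasing to $\tau$. The process

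$$\Lambda(t)=\sum_{i=1}^2\Big(\|u_i(t,\cdot)\|_{H^m}+\int_0^t\|u_i''(s,\cdot)\|^2ds\Big)$$

is adapted and continuous on $[0,\tau)$. So the stopping times

$$\theta_R=\tau_R\wedge\inf\{t<\tau:\Lambda(t)\ge R\}$$

also increase to $\tau$. Fix an integer $R>\Lambda(0)$, write $\theta=\theta_R$, and take $L$ and $a$ from (A2).

By (1), on $[0,\theta]$ we have $|u_i|\le R$, and also $|u_i'|\le R$ if $m=2$. In both cases, $|r|\le V:=\sup_{[-R,R]^2}|\varrho|$.

*The coefficients.* Let $u$ be either $u_1$ or $-u_2$. Then $u(0,\cdot)\ge0$, and $u(t,0)u'(t,0)\ge0$ for almost every $(\omega,t)$. By (2),

$$du=(\eta u''+f)\,dt+g\cdot dW,\qquad f=\mu(x,u,u')\pm r\,u',\qquad g=\sigma(x,u)\,\zeta(x_*\pm x,\cdot).$$

For $u=u_1$, take the upper signs and $(\eta,\mu,\sigma)=(\eta_+,\mu_+,\sigma_+)$. For $u=-u_2$, take the lower signs and

$$\eta=\eta_-,\qquad\mu(x,y,z)=-\mu_-(-x,-y,z),\qquad\sigma(x,y)=-\sigma_-(-x,-y).$$

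In either case, (A3) says that $\mu(x,0,0)\ge0$ and $\sigma(x,0)=0$.

On $[0,\theta]$, (3) gives $|g|\le LZ|u|$. Moreover,

$$\mu(x,u,u')\ge-L(1+a(x))(|u|+|u'|).$$

Where $|u'|\le R$, this follows from (4) and $\mu(x,0,0)\ge0$. Where $|u'|>R$, which can happen only if $m=1$, it follows from (5) and $a\le a|u'|$. Hence (6) holds on $[0,\theta]$ with $K=1+L+V+LZ$.

*Conclusion.* On $[0,\theta]$, the norms $\|f\|$ and $\|g\|$ are bounded by constants, by (5) and the bound on $g$. Also $\int_0^\theta\|u''\|^2ds\le R$. So Lemma 1 applies to the stopped process $u(t\wedge\theta,\cdot)$, whose coefficients are $\mathbf 1_{[0,\theta]}(\eta u''+f)$ and $\mathbf 1_{[0,\theta]}\,g$. Put

$$F(t)=\mathbb E\int_0^\infty\varphi(u(t\wedge\theta,x))\,dx,\qquad\text{so that}\quad 0\le F\le R^4 .$$

Lemmas 1 and 2 give

$$F(t)\le C\,\mathbb E\int_0^{t\wedge\theta}\!\!\int_0^\infty\varphi(u(s,x))\,dx\,ds\le C\int_0^tF(s)\,ds .$$

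By Gronwall's lemma, $F\equiv0$. Since $u$ is continuous in $(t,x)$, almost surely $u\ge0$ on $[0,\theta_R]\times[0,\infty)$. Letting $R\to\infty$ proves the theorem. ∎

## 4. A Brownian interface

Müller [M] constructs solutions of a more general model in the case $m=1$. There the interface satisfies

$$dx_*=r\,dt+\sigma_*\,dB,$$

where $\sigma_*\ge0$ and $B$ is a Brownian motion independent of $W$. The system (2) changes in three ways:

* $\eta_\pm$ is replaced by $\eta_\pm+\sigma_*^2/2$;
* the terms $\sigma_*u_1'\,dB$ and $-\sigma_*u_2'\,dB$ are added to the first and second equation;
* $\mu_\pm$ and $\sigma_\pm$ may also depend on $x_*$.

The noise now contains a gradient, so this model lies outside the scope of [KM].

> **Theorem 2.** Assume (A1). Assume that (A2) holds for each $R$ uniformly over $|x_*|\le R$, and that (A3) holds for every value of $x_*$. Then the conclusion of Theorem 1 holds for this model.

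*Proof.* Repeat the proof of Theorem 1, with $|x_*(t)|$ added to $\Lambda(t)$ and with the Wiener process $(W,B)$ on $U\oplus\mathbb R$. The noise coefficient becomes $(g,\pm\sigma_*u')$, which is still bounded in $L^2$ on $[0,\theta]$. The inner integral in Lemma 1 is now the left side of (7) plus

$$\frac{\sigma_*^2}{2}\int_0^\infty\big[\varphi'(u)u''+\varphi''(u)(u')^2\big]dx .$$

This extra term is nonpositive by (8), so the same Gronwall inequality holds. ∎

The hypotheses of the existence theorems in [KM16] and [M, Theorem 1.5] imply (A1) and (A2). For all solutions constructed there, the sign condition (A3) is therefore enough to preserve phase separation.
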